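\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{convention*}{Convention}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark} \newtheorem{remark}{Remark}
\theoremstyle{definition} \newtheorem{ex}{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\IC}{\mathcal{IC}^\bullet}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{trace}}

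\begin{document}

\title[Chern-Mather Classes of Determinantal Varieties]{A Direct Computation of the Chern-Mather Classes of Determinantal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an algebraically closed field and integers $1\le k<n\le m$, and write $\tau_{m,n,k}\subset\bbP^{mn-1}$ for the variety of $m\times n$ matrices of rank at most $n-k$. We give a short proof of X.~Zhang's formula for the Chern-Mather class of $\tau_{m,n,k}$. By its definition this class is an integral over a product of two Grassmannians, and integrating over one of them just substitutes one vector bundle for another. The proof uses no local Euler obstructions, no conormal cycles and no form of MacPherson's theorem.

The same substitution computes the local Euler obstruction. This recovers Zhang's formulas for the Chern-Schwartz-MacPherson classes and, over $\bbC$, the irreducibility of the characteristic cycle of the intersection cohomology sheaf.
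\end{abstract}
\maketitle

\section{Introduction}
Fix an algebraically closed field $K$ and integers $1\le k<n\le m$. The nonzero linear maps $K^n\to K^m$ with at least a $k$-dimensional kernel, taken up to scalar, form the determinantal variety $\tau_{m,n,k}\subset\bbP^{mn-1}$. Its Chern-Mather class $c_M(\tau_{m,n,k})$ determines its polar degrees and its generic Euclidean distance degree. The main theorem of X.~Zhang's paper \cite[Theorem 4.3]{Z1} computes this class in characteristic $0$ as the trace of a product of three explicit matrices. We restate it in that form as Theorem~\ref{thm:main}. The trace is the expansion of the following integral.

\begin{thm*}[Zhang]
Let $S$ and $Q$ be the universal subbundle and quotient bundle on $G(k,n)$. In $A_*(\bbP^{mn-1})$,
\[
c_M(\tau_{m,n,k})=\int_{G(k,n)} c(S^\vee\otimes Q)\,c(Q^{\vee m}(1))\,\ctop(S^{\vee m}(1)).
\]
\end{thm*}

In this paper we derive the theorem straight from the definition of $c_M$, by an argument that does not depend on the characteristic.

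The right side is the pushforward of the Chern class of a resolution $\hat\tau_{m,n,k}$, the Tjurina transform. The difficulty is to see why this pushforward should be the Chern-Mather class. In \cite{Z1} this is deduced from two substantial results. One is the functoriality of MacPherson's transformation \cite{Mac,Ken}. The other is the value of the local Euler obstruction, obtained topologically by Gaffney, Grulha and Ruas \cite{GGR} and through a recursion for Grassmannian integrals by Zhang \cite{Z2}.

Other routes are now available. L\H{o}rincz and Raicu \cite{LR} compute the Euler obstruction with $\mathcal D$-modules. Zhang \cite{Z3} gives a short argument for square matrices, combining Chern-Schwartz-MacPherson classes with projective duality. One may also apply a theorem of Jones \cite{Jones} once the characteristic cycle of the intersection cohomology sheaf is known to be irreducible, which follows from \cite{BFL} or from the criterion of Graham, Jeon and Larson \cite{GJL}. The most economical route we know is to check that $\hat\tau_{m,n,k}$ is a trim resolution in the sense of Aluffi \cite{Alu}, whose theorem rests on a dimension count within Sabbah's theory of Lagrangian pushforward. Several of these methods reach far beyond determinantal varieties. To arrive at the formula above, each uses the functoriality of MacPherson's transformation or of its Lagrangian version.

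Our proof replaces both the functoriality theorem and the analysis of the singular strata by a single identity (Lemma~\ref{lem:sub}). If $W$ and $R$ are the universal subbundle and quotient bundle on $G(r,m)$, then
\[
\int_{G(r,m)} c(F\otimes W)\,\ctop(E^\vee\otimes R)=c(F\otimes E)
\qquad\text{when } \rk E=r,\ \rk F\le m-r.
\]
With $r=n-k$, $E=Q(-1)$ and $F=S^\vee(1)$, it turns the definition of $c_M(\tau_{m,n,k})$ into Zhang's formula. The condition on $\rk F$ becomes the hypothesis $m\ge n$.

The ingredients are known. The description of the Nash blowup over two Grassmannians is due to Ebeling and Gusein-Zade \cite{EG}. It was used by Zhang \cite{Z2}, who computed the Chern class of the Nash bundle, and by Zach \cite{Zach} for polar multiplicities. The identity is a form of the classical duality theorem of Schubert calculus \cite[\S14.6]{Ful}, and is close to the symmetric Lagrange interpolation of Chen and Louck \cite{CL}. We prove it from the class of the diagonal; for the link between diagonals and pushforwards see \cite[\S5]{Pra}. Our contribution is the observation that this identity passes directly from the Nash blowup to the Tjurina transform.

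We recall the definition of $c_M$ in \S\ref{S:mather} and set up the two resolutions in \S\ref{S:det}. The main theorem is proved in \S\ref{S:main}. The later sections are not needed for that proof. In \S\ref{S:euler} the same identity gives the local Euler obstruction, and hence the Chern-Schwartz-MacPherson classes. In \S\ref{S:char} we deduce the irreducibility of the characteristic cycle, and \S\ref{S:ex} contains two examples.

\section{Chern-Mather Class}\label{S:mather}
\begin{convention*}
Varieties are reduced and irreducible. We write $\bbP(E)$ for the bundle of lines in $E$, $E^{\vee m}$ for $E^\vee\otimes K^m$, and $E(1)$ for $E\otimes\calO(1)$. Pullbacks are omitted from the notation. For a Grassmannian $G$, the symbol $\int_G$ denotes pushforward along a projection $Z\times G\to Z$.
\end{convention*}

Let $X$ be a closed subvariety of a smooth variety $Z$. By a \emph{Nash model} of $X$ we mean a proper birational morphism of varieties $\pi\colon N\to X$, together with a subbundle $\calT\subset\pi^*T_Z$ that equals $T_X$ over a dense open subset of the smooth locus. Then
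\begin{equation}\label{eq:def}
c_M(X)=\pi_*\bigl(c(\calT)\cap[N]\bigr).
\end{equation}
For the Nash blowup this is the definition \cite{Mac}. On any other model, $\calT$ defines a proper birational map to the Nash blowup and is the pullback of the Nash bundle, so \eqref{eq:def} follows from the projection formula.

Besides the formal properties of Chern classes, we use three textbook facts.
\begin{enumerate}
\item[(a)] On a smooth variety, if the zero scheme of a section of $E$ has pure codimension $\rk E$, then its class is $\ctop(E)$. In particular, for a subbundle $E'\subset E$, the class of $\bbP(E')$ in $\bbP(E)$ is $\ctop((E/E')(1))$ \cite[Examples 3.2.16, 3.2.17]{Ful}.
\item[(b)] If $\rk E=e$ and $L$ is a line bundle with $c_1(L)=x$, then \cite[Example 3.2.2]{Ful}
\[
c(E\otimes L)=\sum_{i=0}^e c_i(E)(1+x)^{e-i},\qquad
\ctop(E\otimes L)=\sum_{i=0}^e c_i(E)x^{e-i}.
\]
\item[(c)] The Chow group of $G(r,m)$ is free abelian of rank $\binom mr$ \cite[\S14.7]{Ful}.
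\end{enumerate}

\section{Determinantal Varieties and Two Resolutions}\label{S:det}
\subsection{Determinantal Variety}\label{S:chart}
Put $r=n-k$ and $M=\Hom(K^n,K^m)$. Let $\Sigma_{m,n,k}\subset M$ be the set of maps of rank at most $r$, so that $\tau_{m,n,k}=\bbP(\Sigma_{m,n,k})$.

Consider block matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in which $a$ is square and invertible. Such a matrix has rank $\rk a+\rk(d-ca^{-1}b)$. When $a$ has size $r$, the part of $\Sigma_{m,n,k}$ in this chart is therefore the graph $d=ca^{-1}b$, whose tangent space at $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ is $\{d=0\}$. Changing bases, we see that every $\varphi$ of rank $r$ is a smooth point, with
\begin{equation}\label{eq:tangent}
T_\varphi\Sigma_{m,n,k}=\{\psi\in M\mid \psi(\ker\varphi)\subset\im\varphi\}.
\end{equation}

\subsection{The Tjurina Transform and a Nash Model}
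Let $G=G(k,n)$ and $G'=G(r,m)$, with universal sequences
\[
0\to S\to K^n\to Q\to0,\qquad 0\to W\to K^m\to R\to 0.
\]
Both $Q$ and $W$ have rank $r$. Define
\begin{align*}
\hat\tau_{m,n,k}&=\{(\Lambda,\varphi)\mid\Lambda\subset\ker\varphi\}
=\bbP(Q^{\vee m})\subset G\times\bbP(M),\\
N&=\{(\Lambda,\varphi,\Gamma)\mid\Lambda\subset\ker\varphi,\ \im\varphi\subset\Gamma\}
=\bbP(Q^\vee\otimes W)\subset\hat\tau_{m,n,k}\times G'.
\end{align*}
These are projective bundles over $G$ and $G\times G'$, and on both of them $\calO(1)$ is pulled back from $\bbP(M)$. The projections $\nu\colon\hat\tau_{m,n,k}\to\tau_{m,n,k}$ and $\pi\colon N\to\tau_{m,n,k}$ are proper and surjective. They are isomorphisms over the maps of rank $r$, with inverses given by $\Lambda=\ker\varphi$ and $\Gamma=\im\varphi$. Since $M/Q^{\vee m}=S^{\vee m}$ and $Q^{\vee m}/(Q^\vee\otimes W)=Q^\vee\otimes R$, fact (a) gives
\begin{align}
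[\hat\tau_{m,n,k}]&=\ctop(S^{\vee m}(1))&&\text{in } G\times\bbP(M),\label{eq:classT}\\
[N]&=\ctop(Q^\vee\otimes R(1))&&\text{in }\hat\tau_{m,n,k}\times G'.\label{eq:classN}
\end{align}

On $G\times G'$, let $\calE$ be the kernel of the surjection $M\to S^\vee\otimes R$. Its fiber is $\{\psi\mid\psi(\Lambda)\subset\Gamma\}$, and restricting $\psi$ to $\Lambda$ gives an exact sequence
\begin{equation}\label{eq:E}
0\to Q^{\vee m}\to\calE\to S^\vee\otimes W\to0.
\end{equation}
On $N$ we have subbundles $\calO(-1)\subset\calE\subset M$. Hence $\calT=\calE(1)/\calO$ is a subbundle of $M(1)/\calO=\pi^*T_{\bbP(M)}$. By \eqref{eq:tangent} the pair $(N,\calT)$ is a Nash model of $\tau_{m,n,k}$, and by \eqref{eq:E}
\begin{equation}\label{eq:cT}
c(\calT)=c(Q^{\vee m}(1))\,c(S^\vee\otimes W(1)).
\end{equation}

\section{The Main Computation}\label{S:main}
\subsection{From the Nash Model to the Tjurina Transform}
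The following lemma removes the Grassmannian $G'$.

\begin{lemma}\label{lem:sub}
Let $E$ and $F$ be vector bundles on a smooth variety $Z$, with $\rk E=r$ and $\rk F\le m-r$. Then
\[
\int_{G'}c(F\otimes W)\,\ctop(E^\vee\otimes R)=c(F\otimes E)\quad\text{in }A^*(Z).
\]
\end{lemma}
\begin{proof}
Let $\calP$ be the group of symmetric polynomials in $\bbZ[x_1,\dots,x_r]$ of degree at most $m-r$ in each variable. Counting monomial symmetric polynomials shows that it is free of rank $\binom mr$. For a bundle $U$ of rank $r$, write $P(U)$ for the value of $P$ at the Chern roots of $U$. Since $F$ and $R$ have rank at most $m-r$, applying (b) to each root of $U$ gives polynomials $P_F\in A^*(Z)\otimes\calP$ and $D\in A^*(G')\otimes\calP$, independent of $U$, with
\[
P_F(U)=c(F\otimes U),\qquad D(U)=\ctop(U^\vee\otimes R).
\]
Consider the homomorphisms
\[
\ev\colon\calP\to A^*(G'),\quad P\mapsto P(W);\qquad
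J\colon A^*(G')\to\calP,\quad\alpha\mapsto\int_{G'}\alpha\,D.
\]
On $G'\times G'$, with subscripts indicating the factors, the zero scheme of the composite $W_1\to K^m\to R_2$ is the diagonal $\Delta$. Thus $D(W_1)=[\Delta]$ by (a), and
\[
\ev(J(\alpha))=pr_{1*}\bigl(pr_2^*\alpha\cdot[\Delta]\bigr)=\alpha .
\]
By (c), the two groups are free of the same finite rank, so $J\circ\ev$ is the identity too:
\[
\int_{G'}P(W)\,D=P\qquad\text{for all }P\in\calP.
\]
By $A^*(Z)$-linearity this holds for $P=P_F$. Now evaluate both sides at $E$.
\end{proof}

\begin{lemma}\label{lem:tjurina}
In $A_*(\tau_{m,n,k})$ we have
\[
c_M(\tau_{m,n,k})=\nu_*\bigl(c(S^\vee\otimes Q)\,c(Q^{\vee m}(1))\cap[\hat\tau_{m,n,k}]\bigr).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:def}, \eqref{eq:classN} and \eqref{eq:cT},
\[
c_M(\tau_{m,n,k})=\nu_*\Bigl(c(Q^{\vee m}(1))\int_{G'}c(S^\vee\otimes W(1))\,\ctop(Q^\vee\otimes R(1))\Bigr).
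\]
Apply Lemma~\ref{lem:sub} on $Z=\hat\tau_{m,n,k}$ with $E=Q(-1)$ and $F=S^\vee(1)$. This is allowed because $\rk F=k\le m-n+k=m-r$. The integral equals $c(F\otimes E)=c(S^\vee\otimes Q)$.
\end{proof}

\begin{remark}
As $T_G=S^\vee\otimes Q$, the relative Euler sequence shows that the class being pushed forward is the total Chern class of $\hat\tau_{m,n,k}$. So we have also reproved \cite[Lemma 4.2]{Z1}.
\end{remark}

\subsection{Main Formula}
Write $A_*(\bbP^{mn-1})=\bbZ[H]/(H^{mn})$ with $H=c_1(\calO(1))$. Following \cite{Z1}, set
\begin{gather*}
A_{i,p}=\int_{G(k,n)}c(S^\vee\otimes Q)\,c_i(Q^{\vee m})\,c_{p-i}(S^{\vee m}),\\
\calH_{p,j}=H^{mk+j-p},\qquad B_{j,i}=\binom{m(n-k)-i}{j-i}.
\end{gather*}
Chern classes of negative index and binomial coefficients with negative lower entry are zero. Let $A(k)$, $\calH(k)$ and $B(k)$ be the square matrices with these entries, all indices running from $0$ to $m(n-k)$. Their product is formed over $\bbZ[H,H^{-1}]$, and the proof will show that its trace is a polynomial.

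\begin{thm}[Main Formula, {\cite[Theorem 4.3]{Z1}}]\label{thm:main}
For $1\le k<n\le m$, the following equality holds in $A_*(\bbP^{mn-1})$:
\[
c_M(\tau_{m,n,k})=\tr\bigl(A(k)\cdot\calH(k)\cdot B(k)\bigr).
\]
\end{thm}

\subsection{Proof of the Main Theorem}
Lemma~\ref{lem:tjurina} and \eqref{eq:classT} give
\[
c_M(\tau_{m,n,k})=\int_G c(S^\vee\otimes Q)\,c(Q^{\vee m}(1))\,\ctop(S^{\vee m}(1)),
\]
which is the formula of the introduction. Expanding the last two factors by (b), we get
\begin{equation}\label{eq:expand}
c_M(\tau_{m,n,k})=\sum_{i=0}^{mr}\ \sum_{p=i}^{i+mk}A_{i,p}\,H^{mk+i-p}(1+H)^{mr-i}.
\end{equation}
The number $A_{i,p}$ vanishes unless $i\le p\le i+mk$ and $p\le\dim G=kr\le mr$. We may therefore let $p$ run from $0$ to $mr$ instead. Finally $H^i(1+H)^{mr-i}=\sum_{j=0}^{mr}B_{j,i}H^j$, so the sum equals
\[
\sum_{i,p,j=0}^{mr}A_{i,p}\,H^{mk+j-p}\,B_{j,i}=\tr\bigl(A(k)\cdot\calH(k)\cdot B(k)\bigr).
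\]
This proves Theorem~\ref{thm:main}.\qed

\section{Local Euler Obstruction and Chern-Schwartz-MacPherson Class of $\tau_{m,n,k}$}\label{S:euler}
For a Nash model $\pi\colon N\to X$ with bundle $\calT$, the local Euler obstruction is
\begin{equation}\label{eq:eu}
Eu_X(x)=\int c(\calT)\cap s(\pi^{-1}(x),N).
\end{equation}
For the Nash blowup this is the algebraic definition of Gonz\'alez-Sprinberg and Verdier \cite{GS}. It carries over to other models by the birational invariance of Segre classes \cite[Proposition 4.2]{Ful}. The number $Eu_X(x)$ is local on $X$, and is unchanged when $X$ is multiplied by a smooth variety.

Put $\tau_{m,n,0}=\bbP^{mn-1}$, and let $\tau^\circ_{m,n,j}$ be the locus where the kernel has dimension exactly $j$.

\begin{prop}[\cite{GGR,Z2}]\label{prop:eu}
If $\varphi\in\tau^\circ_{m,n,j}$, then $Eu_{\tau_{m,n,k}}(\varphi)=\binom jk$.
\end{prop}
\begin{proof}
The cases $j\le k$ are clear, so let $j>k$. Away from the origin, $\Sigma_{m,n,k}$ is locally $\tau_{m,n,k}\times K^*$. Take the chart of \S\ref{S:chart} with $a$ of size $n-j$. The coordinates $(a,b,c,d-ca^{-1}b)$ identify $\Sigma_{m,n,k}$ there with the product of a smooth variety and $\Sigma_{m-n+j,j,k}$, and $\varphi$ corresponds to the origin in the second factor. After renaming the indices, it is enough to show that $Eu_{\Sigma_{m,n,k}}(0)=\binom nk$.

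By \eqref{eq:tangent}, the total space of $Q^\vee\otimes W$ with the bundle $\calE$ is a Nash model of $\Sigma_{m,n,k}$. Since $Q^\vee\otimes W$ is a subbundle of $M$, the scheme-theoretic fiber over $0$ is the zero section. Its Segre class is $c(Q^\vee\otimes W)^{-1}$. By \eqref{eq:eu} and \eqref{eq:E},
\[
Eu_{\Sigma_{m,n,k}}(0)=\int_{G\times G'}\frac{c(\calE)}{c(Q^\vee\otimes W)}
=\int_{G\times G'}c(S^\vee\otimes W)\,c(Q^\vee\otimes R).
\]
The ranks of the last two bundles add up to $\dim(G\times G')$, so the second factor may be replaced by $\ctop(Q^\vee\otimes R)$. Lemma~\ref{lem:sub}, with $Z=G$, $E=Q$ and $F=S^\vee$, turns the integral into $\int_Gc(T_G)=\chi(G)=\binom nk$.
\end{proof}

\begin{remark}
The reduction to this integral over $G\times G'$ is due to Zhang \cite{Z2}. Lemma~\ref{lem:sub} takes the place of the recursion by which it is evaluated there.
\end{remark}

Now let $K$ have characteristic $0$. MacPherson's homomorphism $c_*$ is defined on constructible functions by $c_*(Eu_V)=c_M(V)$, and $c_{SM}(Y)$ is its value on the indicator function of $Y$ \cite{Mac,Ken}. As in \cite{Z1}, a binomial inversion gives the next result.

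\begin{cor}[{\cite[Corollary 4.4]{Z1}}]
For $k\ge0$ in the first line and $k\ge1$ in the second,
\begin{align*}
c_{SM}(\tau^\circ_{m,n,k})&=\sum_{l=k}^{n-1}(-1)^{l-k}\binom lk c_M(\tau_{m,n,l}),\\
c_{SM}(\tau_{m,n,k})&=\sum_{l=k}^{n-1}(-1)^{l-k}\binom{l-1}{k-1}c_M(\tau_{m,n,l}).
\end{align*}
\end{cor}
\begin{proof}
Let $u$ be an indeterminate. On $\tau^\circ_{m,n,j}$, Proposition~\ref{prop:eu} and $Eu_{\tau_{m,n,0}}=1$ give
\[
\sum_{l=0}^{n-1}Eu_{\tau_{m,n,l}}\cdot(u-1)^l=u^j,\qquad
\sum_{l=1}^{n-1}Eu_{\tau_{m,n,l}}\cdot(u-1)^{l-1}=\sum_{0\le s<j}u^s.
\]
So the coefficient of $u^k$ in the first sum is the indicator function of $\tau^\circ_{m,n,k}$, and the coefficient of $u^{k-1}$ in the second is that of $\tau_{m,n,k}$. Apply $c_*$ to both.
\end{proof}

\section{The Characteristic Cycle of the Intersection Cohomology Sheaf}\label{S:char}
Let $K=\bbC$, and normalize the intersection cohomology sheaf $\IC_X$ to be $\bbC[\dim X]$ on the smooth locus. The deduction in this section follows \cite[\S6]{Z1}. It uses two general theorems.
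\begin{enumerate}
\item A resolution $\nu\colon Y\to X$ is \emph{small} if, for every $i>0$, the locus in $X$ where the fibers have dimension at least $i$ has codimension greater than $2i$. In that case $\IC_X\cong R\nu_*\bbC_Y[\dim X]$ \cite[\S6.2]{GM}.
\item If a constructible complex on a smooth variety $Z$ has characteristic cycle $\sum_V\mu_V[T^*_VZ]$, then its stalk Euler characteristic is $\sum_V(-1)^{\dim V}\mu_VEu_V$ \cite[Theorem 4.3.25]{Dim}. The functions $Eu_V$ are linearly independent \cite{Mac}, so this function determines the $\mu_V$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 6.3]{Z1}}]
We have $\CC(\IC_{\tau_{m,n,k}})=[T^*_{\tau_{m,n,k}}\bbP^{mn-1}]$.
\end{thm}
\begin{proof}
For $i>0$, the stratum $\tau^\circ_{m,n,k+i}$ has codimension $i(m-n+2k+i)>2ki$ in $\tau_{m,n,k}$. The fibers of $\nu$ over it are copies of $G(k,k+i)$, of dimension $ki$, so $\nu$ is small. Let $d=\dim\tau_{m,n,k}$. By (1), the stalk Euler characteristic along $\tau^\circ_{m,n,j}$ is $(-1)^d\binom jk$. By Proposition~\ref{prop:eu} this function is $(-1)^dEu_{\tau_{m,n,k}}$, and (2) finishes the proof.
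\end{proof}

\section{Examples and Observations}\label{S:ex}
\begin{ex}
Let $m=n=3$ and $k=1$, and let $h$ be the hyperplane class of $G=\bbP^2$. Then $c(S^\vee\otimes Q)=c(S^{\vee3})=1+3h+3h^2$ and $c(Q^{\vee3})=1-3h+6h^2$. Formula \eqref{eq:expand} reads
\[
(3H+9H^2+3H^3)(1+H)^6-(9H^2+9H^3)(1+H)^5+6H^3(1+H)^4.
\]
Reducing modulo $H^9$ gives
\[
c_M(\tau_{3,3,1})=3H+18H^2+54H^3+102H^4+126H^5+102H^6+54H^7+18H^8,
\]
in agreement with the table in \cite[\S7.1]{Z1}.
\end{ex}

\begin{ex}
The inequality $m\ge n$ entered Lemma~\ref{lem:tjurina} only as the bound on $\rk F$, and it cannot be dropped. For $(m,n,k)=(2,3,1)$ the determinantal variety is $\bbP^5$, while the Tjurina transform is a $\bbP^3$-bundle over $\bbP^2$. The zero-dimensional parts of the two sides of Lemma~\ref{lem:tjurina} then have degrees $6$ and $12$.
\end{ex}

\end{document}
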